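\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BO}{\mathcal{BO}}

\title[Diagonal actions and bi-orderable groups]{Diagonal actions and isomorphism of finitely generated bi-orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calderoni and Clay that isomorphism of finitely generated bi-orderable groups is weakly universal. The proof records a subset of a free group in the eigenvalues of one diagonal operator. A variation shows that the relation is in fact universal, already for \(3\)-step solvable groups.
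\end{abstract}

\maketitle

\section{Introduction}

A group \(G\) is \emph{bi-orderable} if it carries a total ordering preserved by multiplication on either side. Equivalently, there is a conjugation-invariant subsemigroup \(P\subset G\), the \emph{positive cone}, with \(G=P\sqcup\{id\}\sqcup P^{-1}\). Free groups and torsion-free abelian groups are the basic examples; see~\cite{ClaRol} for background.

Descriptive set theory measures how hard it is to classify such groups. Isomorphism is a countable Borel equivalence relation on Grigorchuk's space of finitely generated groups~\cite{Gri84,Cha00}, and Thomas and Velickovic~\cite{ThoVel} proved that it is universal. Williams~\cite{Wil15} showed that its restriction to \(3\)-step solvable groups is weakly universal. More recently, Calderoni and Clay~\cite{CalCla25} proved the same for its restriction \(\cong_\BO\) to bi-orderable groups.

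Their argument starts from the universality of conjugacy on the subgroups of a free group. They define a \(2\)-cocycle from a positive cone, form a central extension and then a semidirect product, and obtain finite generation from commutator identities. They then lift order-preserving automorphisms through both extensions and pass to central quotients.

In this paper we prove their theorem using a single semidirect product. Let \(F\) be the free group of rank two, and let \(V\) be the free \(\Z[1/2]\)-module with basis \(\{e_g\}_{g\in F}\). The group \(F\) permutes this basis by right translation. Given \(S\subseteq F\), let one more generator \(t\) double \(e_g\) for \(g\in S\) and halve it for \(g\notin S\), and put
\[
G_S=V\rtimes (F*\langle t\rangle).
\]
This group has four generators and is bi-ordered lexicographically. Its relations determine \(S\), and left translation of the basis gives \(G_S\cong G_{kS}\) for all \(k\in F\). The proof consists of checking these statements. It draws on two classical facts: free groups are bi-orderable, and the shift of \(F\) on its subsets is universal.

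With a little more work, the same idea shows that \(\cong_\BO\) is universal, even on \(3\)-step solvable groups. This answers Questions~4.1 and~4.3 of~\cite{CalCla25} and strengthens the theorem of Williams.

The device of building finitely generated groups from a shift and a diagonal operator goes back to P.~Hall~\cite{Hal59}, and our solvable groups are variants of his. The lexicographic orderings we use are standard, and appear in this context in~\cite{CalCla22,CalCla25}.

\subsection{Organisation of the paper}
Section~\ref{sec:spaces} fixes the setting and derives weak universality from the existence of a suitable family of actions. Section~\ref{sec:actions} supplies the family, which completes the proof of the theorem of Calderoni and Clay. Section~\ref{sec:solvable}, which that proof does not use, treats universality. Section~\ref{sec:questions} lists what remains open.

\section{The space, and a weak reduction}
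\label{sec:spaces}

Throughout, \(F\) is the free group of rank two. For a countable set \(X\), the set \(2^X\) of its subsets has the product topology.

\subsection{Countable Borel equivalence relations}
Let \(E\) and \(E'\) be Borel equivalence relations with countable classes on standard Borel spaces \(X\) and \(X'\). A Borel map \(f\colon X\to X'\) is a \emph{Borel reduction} if \(x\mathbin{E}y\iff f(x)\mathbin{E'}f(y)\). It is a \emph{weak Borel reduction} if it is countable-to-one and \(x\mathbin{E}y\implies f(x)\mathbin{E'}f(y)\). One calls \(E'\) \emph{(weakly) universal} if every such \(E\) admits a (weak) Borel reduction to \(E'\).

Let \(E_\infty\) be the shift relation on \(2^F\), so that \(S\mathbin{E_\infty}T\) means \(T=kS\) for some \(k\in F\).

\begin{theorem}[{Dougherty--Jackson--Kechris~\cite[Proposition~1.8]{DJK}}]
\label{thm:DJK}
The relation \(E_\infty\) is universal.
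\end{theorem}

Borel reductions between these relations are countable-to-one, and weak Borel reductions compose. Hence \(E'\) is weakly universal as soon as there is a weak Borel reduction from \(E_\infty\) to \(E'\).

\subsection{The space of finitely generated bi-orderable groups}
We work in the same space as~\cite{CalCla25}. Let \(\mathbb{F}_\infty\) be free on \(x_0,x_1,\dotsc\), and let \(\mathcal{N}\subset 2^{\mathbb{F}_\infty}\) be the \(F_\sigma\) set of normal subgroups that omit only finitely many \(x_i\). The condition \(\mathbb{F}_\infty/N\cong\mathbb{F}_\infty/M\) defines a countable Borel equivalence relation on \(\mathcal{N}\); see~\cite[Section~3]{Cha00}. We write \(\cong_\BO\) for its restriction to
\[
\BO=\{N\in\mathcal{N} : \mathbb{F}_\infty/N\text{ is bi-orderable}\}.
\]

This set is Borel, by the following form of the compactness argument in~\cite{CalCla25}. The conjugation-invariant submonoids \(Q\) with \(Q\cup Q^{-1}=\mathbb{F}_\infty\) form a closed subset of \(2^{\mathbb{F}_\infty}\). They are exactly the preimages of the sets \(\{g: g\geq id\}\) in bi-ordered quotients of \(\mathbb{F}_\infty\). So the normal subgroups with bi-orderable quotient form the image of a compact set under the continuous map \(Q\mapsto Q\cap Q^{-1}\), and this image is closed.

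\subsection{Weak universality from a family of actions}
When a group \(W\) acts on an abelian group \(V\), we regard \(V\rtimes W\) as the set \(V\times W\) with the product \((v,w)(v',w')=(v+w\cdot v',ww')\).

\begin{lemma}
\label{lem:lex}
If a bi-ordered group \(W\) acts on an ordered abelian group \(V\) by order-preserving automorphisms, then \(V\rtimes W\) is bi-orderable.
\end{lemma}
\begin{proof}
Call \((v,w)\) positive if \(w>id\), or if \(w=id\) and \(v>0\). Products of positive elements are positive, and for \(g\neq id\) exactly one of \(g,g^{-1}\) is positive. Conjugation by \((v',w')\) replaces the second coordinate \(w\) by \(w'ww'^{-1}\), and it sends \((v,id)\) to \((w'\cdot v,id)\). So it preserves positivity.
\end{proof}

\begin{theorem}
\label{thm:main}
Let \(W\) be a finitely generated bi-orderable group, \(V\) an ordered abelian group, and \(e\in V\). For each \(S\subseteq F\), let \(\cdot_S\) be an action of \(W\) on \(V\) by order-preserving automorphisms, with semidirect product \(G_S\). Assume that:
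\begin{enumerate}
\item\label{gen} for every \(S\), the orbit \(W\cdot_S e\) generates \(V\);
\item\label{loc} for all \(w\in W\) and \(v\in V\), the map \(S\mapsto w\cdot_S v\) is locally constant;
\item\label{read} for every \(g\in F\) there is \(w_g\in W\) such that, for all \(S\), we have \(w_g\cdot_S e=2e\) if and only if \(g\in S\);
\item\label{shift} \(G_S\cong G_{kS}\) for all \(S\) and all \(k\in F\).
\end{enumerate}
Then there is a continuous injection \(2^F\to\BO\), \(S\mapsto N_S\), with \(\mathbb{F}_\infty/N_S\cong G_S\), and \(\cong_\BO\) is weakly universal.
\end{theorem}
\begin{proof}
Let \(u_1,\dotsc,u_n\) generate \(W\). Define \(\theta_S\colon\mathbb{F}_\infty\to G_S\) by sending \(x_0\) to \((e,id)\), \(x_i\) to \((0,u_i)\) for \(1\leq i\leq n\), and the other generators to the identity. This map is onto by~\eqref{gen}, so \(N_S=\ker\theta_S\) lies in \(\BO\) by Lemma~\ref{lem:lex}.

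The points \(\theta_S(x_i^{\pm1})\in V\times W\) do not depend on \(S\). By~\eqref{loc} and induction on word length, \(S\mapsto\theta_S(x)\) is locally constant for every \(x\in\mathbb{F}_\infty\). Hence \(S\mapsto N_S\) is continuous.

If \(y\) is a word in \(x_1,\dotsc,x_n\) representing \(w_g\), then by~\eqref{read}
\[
yx_0y^{-1}x_0^{-2}\in N_S\iff g\in S.
\]
So \(S\mapsto N_S\) is injective. By~\eqref{shift} it is a weak Borel reduction from \(E_\infty\) to \(\cong_\BO\), and Theorem~\ref{thm:DJK} applies.
\end{proof}

\section{Constructing the required actions}
\label{sec:actions}

For a bi-ordered group \(\Gamma\), let
\[
V(\Gamma)=\bigoplus_{g\in\Gamma}\Z[1/2]\,e_g .
\]
Order this abelian group by calling a nonzero vector positive when its coefficient at the largest element of its support is positive. The ordering is preserved by translating the indices on either side, and by multiplying each \(e_g\) by its own power of \(2\).

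\begin{proposition}
\label{prop:free}
There is a family of actions satisfying the hypotheses of Theorem~\ref{thm:main}. Consequently, \(\cong_\BO\) is weakly universal.
\end{proposition}
\begin{proof}
The groups \(F\) and \(W=F*\langle t\rangle\) are free, hence bi-orderable~\cite[Theorem~3.4]{ClaRol}. Take \(V=V(F)\) and \(e=e_{id}\). For \(S\subseteq F\), let \(W\) act linearly on \(V\) by
\[
h\cdot_S e_g=e_{gh^{-1}}\quad(h\in F),
\qquad
t\cdot_S e_g=
\begin{cases}
2e_g&\text{if }g\in S,\\
\frac12 e_g&\text{if }g\notin S.
\end{cases}
\]
This action preserves the ordering. We check the four conditions.

\eqref{gen} The vectors \(g^{-1}t^m\cdot_S e\), for \(g\in F\) and \(m\in\Z\), include every \(2^ne_g\) with \(n\in\Z\).

\eqref{loc} If \(w\in F\cup\{t,t^{-1}\}\), then \(w\cdot_S v\) depends only on the intersection of \(S\) with the finite support of \(v\). The general case follows by induction on word length.

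\eqref{read} Take \(w_g=gtg^{-1}\). It doubles \(e\) if \(g\in S\), and halves \(e\) otherwise.

\eqref{shift} Let \(\lambda\) be the linear automorphism \(e_g\mapsto e_{kg}\) of \(V\). The identity
\[
\lambda(w\cdot_S v)=w\cdot_{kS}\lambda(v)
\]
holds for \(w\in F\) because left and right translations commute. It holds for \(w=t\) because \(g\in S\iff kg\in kS\). It therefore holds for all \(w\in W\), and \((v,w)\mapsto(\lambda(v),w)\) is an isomorphism \(G_S\to G_{kS}\).
\end{proof}

\section{Solvable groups, and universality}
\label{sec:solvable}

We now replace the free group \(W\) by a wreath product, for which we can decide exactly when two of the semidirect products are isomorphic.

Let \(\Gamma=\Z^4\), ordered lexicographically, and let \(V=V(\Gamma)\). Let \(W=\Z\wr\Gamma=B\rtimes\Gamma\), where \(B\) is free abelian on \(\{t_h\}_{h\in\Gamma}\). We write \(s_g\) for the element of \(W\) corresponding to \(g\in\Gamma\), so that \(s_gt_hs_g^{-1}=t_{g+h}\). The group \(W\) is finitely generated and metabelian. Ordering \(B\) by leading exponents and applying Lemma~\ref{lem:lex} shows that \(W\) is bi-orderable.

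Given a function \(c\colon\Gamma\to\{1,2,3,\dotsc\}\), set
\[
s_h\cdot_c e_g=e_{g+h},\qquad t_h\cdot_c e_g=2^{c(g-h)}e_g .
\]
These operators satisfy the defining relations of \(W\), so they give an order-preserving action on \(V\). The resulting group \(H_c=V\rtimes W\) is solvable of derived length at most three.

\begin{proposition}
\label{prop:rigid}
We have \(H_c\cong H_d\) if and only if there are \(L\in\Aut(\Gamma)\) and \(a\in\Gamma\) such that \(c(g)=d(Lg+a)\) for all \(g\in\Gamma\).
\end{proposition}
\begin{proof}
Given \(L\) and \(a\), the automorphism \(s_h\mapsto s_{Lh}\), \(t_h\mapsto t_{Lh}\) of \(W\) and the automorphism \(e_g\mapsto e_{Lg+a}\) of \(V\) carry the action \(\cdot_c\) to the action \(\cdot_d\). Hence \(H_c\cong H_d\).

Conversely, let \(\phi\colon H_c\to H_d\) be an isomorphism. Since \(B\) and \(W/B\) are free abelian, only the identity of \(W\) has a \(2^n\)-th root for every \(n\). So in both \(H_c\) and \(H_d\), the elements having all such roots are exactly those of \(V\). Thus \(\phi(V)=V\), and \(\phi\) induces \(\alpha\in\Aut(W)\) with
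\[
\phi(w\cdot_c v)=\alpha(w)\cdot_d\phi(v)\qquad(w\in W,\ v\in V).
\]

A nonzero translation fixes no nontrivial element of \(B\), and \(\{id\}\neq[W,W]\subseteq B\). So \(B\) is the centralizer of \([W,W]\), and \(\alpha(B)=B\). In particular, there is \(L\in\Aut(\Gamma)\) with \(\alpha(s_g)\in Bs_{Lg}\) for all \(g\).

Identify \(B\) with the additive group of the Laurent polynomial ring \(\Z[\Gamma]\), the \(t_h\) being the monomials. The normal closure in \(W\) of an element of \(B\) is then the ideal it generates. As \(t_0\) normally generates \(B\), so does \(\alpha(t_0)\), which is therefore a unit. The units of \(\Z[\Gamma]\) are the monomials and their negatives, so \(\alpha(t_0)=t_h^{\sigma}\) for some \(h\in\Gamma\) and \(\sigma=\pm1\).

Fix \(j\) in the support of \(\phi(e_0)\), and let \(g\in\Gamma\). Since \(B\) acts diagonally, \(Lg+j\) lies in the support of \(\phi(e_g)=\alpha(s_g)\cdot_d\phi(e_0)\). Applying \(\phi\) to \(t_0\cdot_c e_g=2^{c(g)}e_g\) gives
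\[
t_h^\sigma\cdot_d\phi(e_g)=2^{c(g)}\phi(e_g).
\]
Comparing coefficients at \(Lg+j\), we obtain \(\sigma\, d(Lg+j-h)=c(g)\). Both functions are positive, so \(\sigma=1\), and we may take \(a=j-h\).
\end{proof}

It remains to code \(S\subseteq F\) by a function that rules out the unwanted affine maps.

\begin{theorem}
\label{thm:universal}
There is a continuous reduction from \(E_\infty\) to \(\cong_\BO\) all of whose values define solvable groups of derived length at most three. In particular, \(\cong_\BO\) is universal.
\end{theorem}
\begin{proof}
View \(\Gamma\) as the additive group of \(2\times2\) integer matrices, written as pairs of columns \((u,v)\). By Sanov's theorem~\cite{San47}, the matrices
\(\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)\) and
\(\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)\)
freely generate a subgroup of \(\mathrm{SL}_2(\Z)\). We identify \(F\) with this subgroup, so that \(F\) is a subset of \(\Gamma\). For \(S\subseteq F\), let \(c_S\) take the values \(1,\dotsc,6\) respectively on the disjoint sets
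\[
S,\quad F\setminus S,\quad \{0\},\quad \{(u,0):u\neq0\},\quad \{(0,u):u\neq0\},\quad \{(u,u):u\neq0\},
\]
and the value \(7\) elsewhere. Write \(H_S\) for \(H_{c_S}\).

If \(T=kS\) with \(k\in F\), then \(c_S(g)=c_T(kg)\) for every matrix \(g\). So \(H_S\cong H_T\) by Proposition~\ref{prop:rigid}.

Conversely, suppose \(H_S\cong H_T\), and choose \(L,a\) with \(c_S(g)=c_T(Lg+a)\) for all \(g\). The value \(3\) forces \(a=0\). The values \(4\) and \(5\) force \(L(u,v)=(ku,k'v)\) for some integer matrices \(k,k'\), and the value \(6\) forces \(k=k'\). Thus \(L\) is left multiplication by \(k\). Evaluating at the identity matrix gives \(c_T(k)\in\{1,2\}\), so \(k\in F\). Finally, the value \(1\) gives \(T=kS\).

We have shown that \(H_S\cong H_T\) if and only if \(S\mathbin{E_\infty}T\). Now apply Theorem~\ref{thm:main} to the actions \(\cdot_{c_S}\), with \(e=e_0\). Condition~\eqref{gen} holds because \(s_gt_0^n\) sends \(e\) to \(2^{3n}e_g\). Condition~\eqref{loc} holds because each \(c_S(g)\) is a locally constant function of \(S\). For~\eqref{read} take \(w_g=t_{-g}\), and~\eqref{shift} was proved above. The resulting map \(S\mapsto N_S\) is the desired reduction.
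\end{proof}

It follows that isomorphism is universal on every Borel subset of \(\mathcal{N}\) containing the bi-orderable \(3\)-step solvable groups. This applies to the left-orderable amenable groups, and to the \(3\)-step solvable groups.

\section{Remaining questions}
\label{sec:questions}

The derived length in Theorem~\ref{thm:universal} cannot be lowered, since there are only countably many finitely generated metabelian groups up to isomorphism~\cite{Hal54}. The centre-by-metabelian groups form an intermediate class. Kharlampovich, Miasnikov and Osin~\cite[Corollary~1.6]{KMO} showed that isomorphism is not smooth there, which suggests the following.

\begin{question}
Does Theorem~\ref{thm:universal} remain true with centre-by-metabelian groups in place of \(3\)-step solvable ones?
\end{question}

We have also not addressed whether \(\cong_\BO\) has the cocycle property, which is Question~4.4 of~\cite{CalCla25}.

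\end{document}
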